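\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[hmargin={25mm,25mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Liouville integrability of Calogero--Moser systems in a central field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rational quantum Calogero--Moser Hamiltonian associated with any finite Coxeter group and any integer multiplicities remains Liouville integrable when an arbitrary central potential is added. This covers the Calogero--Moser--Coulomb problem in every dimension and the harmonically confined systems of types $E_6$, $E_7$, $E_8$. We also prove Liouville integrability of the angular Hamiltonian on the sphere. The commuting differential operators are given by an explicit formula which depends on an isotropic vector. The result extends to all locus configurations, and to the deformed Calogero--Moser system with two sorts of particles at arbitrary coupling. For identical particles with arbitrary coupling we obtain a complete commuting family for the Coulomb problem from the Dunkl Laplace--Runge--Lenz vector, after adjoining a square root of the Hamiltonian.
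\end{abstract}

\maketitle

\section{Introduction}

Calogero's solution of the quantum $N$-body problem with inverse square interaction \cite{Cal} relies on the separation of a radial variable $r$. The interaction is homogeneous of degree $-2$, so the Hamiltonian splits into a radial part and an operator $\Omega$ on the sphere, now called the angular Calogero--Moser Hamiltonian. The splitting persists when a central potential $U(r)$ is added, and it holds equally for the systems associated with other root systems \cite{OP}.

In the absence of a central potential these systems are Liouville integrable, that is, the Hamiltonian in $N$ variables belongs to a family of $N$ commuting independent differential operators. Such a family is obtained from invariant polynomials in Dunkl operators \cite{Dunkl}, \cite{Heckman}. Its members do not commute with $r$, and they cease to be integrals in a central field. For the harmonic potential other commuting families are known for the classical root systems \cite{Poly}, \cite{vD}, \cite{BF}, and for some of their deformations \cite{Fsel}. These constructions use coordinates which are permuted by the Coxeter group up to signs, and they do not apply to the root systems $E_6$, $E_7$, $E_8$.

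The angular Hamiltonian has many integrals \cite{FLP}, \cite{CL}, which can be obtained from the Dunkl angular momenta algebra of Feigin and Hakobyan \cite{FH1}. For the Coulomb potential there is also a Dunkl version of the Laplace--Runge--Lenz (LRL) vector \cite{HN}; see \cite{HLN} for earlier work on this model and \cite{Hak} for its dynamical symmetries. Feigin and Hakobyan \cite{FH2} defined this vector for every Coxeter group and deduced that the Calogero--Moser--Coulomb Hamiltonian has $2N-1$ independent integrals. They proved the same for a class of systems without full Coxeter symmetry. As they point out, these integrals do not commute with each other in general. For $N\le 3$ this causes no difficulty, since the Hamiltonian, $\Omega$ and any further angular integral commute. In higher dimensions the question of Liouville integrability remained. To our knowledge, no complete commuting family was known for the angular or the Coulomb problem of $N$ particles with general $N$, at any non-trivial coupling.

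Integer multiplicities play a special role in the theory. The Calogero--Moser operator is then intertwined with the Laplacian and has additional integrals \cite{CV}. Chalykh, Feigin and Veselov \cite{CFV} extended this property to a class of hyperplane arrangements called locus configurations. Berest and Chalykh \cite{BC} introduced generalised locus configurations, in which the roots of a Coxeter group $W$ carry arbitrary multiplicities and the remaining vectors carry integer ones, and proved that the corresponding operators are Liouville integrable for $U=0$. This class includes the deformed Calogero--Moser systems of \cite{CFV0}, \cite{SV}.

In the present paper we prove Liouville integrability of the angular Hamiltonian, and of the Hamiltonian with an arbitrary central potential, for every generalised locus configuration whose group $W$ fixes a subspace of dimension at least two (Theorem \ref{main}). The group $W$ only has to account for the non-integer multiplicities. Hence the theorem answers the above question for all finite Coxeter groups at all integer multiplicities. It also applies to the deformed system with two sorts of particles for all values of the coupling parameter. The integrals are explicit and do not depend on the central potential.

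The construction starts from a $W$-invariant isotropic vector $\nu$. We use it to build shift operators on the sphere, and our integrals are products of two such operators. An integral is determined by its restriction to the characteristic hyperplane $(\nu,x)=0$. There our integrals become multiples of one and the same ordinary differential operator along the lines parallel to $\nu$. The multipliers are constant on these lines, and commutativity follows. Construction of shift operators by iterated commutators is due to Berest \cite{Berest} and Chalykh \cite{Chalykh}, and shift operators on the sphere for root systems were found by Feigin \cite{Fshift}. Describing symmetries by their action on a characteristic hyperplane is the idea of Dirac's front form of dynamics \cite{Dirac}.

Section \ref{sec2} contains definitions and a nilpotency property of generalised Calogero--Moser operators. In Section \ref{sec3} we construct the shift operators and compute their restrictions. The main theorem and its corollaries are proved in Section \ref{sec4}. In Section \ref{sec5} we show that for the harmonic potential one invariant direction is enough. The same holds for the Coulomb potential in the Coxeter case, if a square root of the Hamiltonian is allowed; this covers identical particles with arbitrary coupling. We do not settle the problem for the angular Hamiltonian when the roots with non-integer multiplicities span a subspace of codimension less than two.

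\section{Generalised Calogero--Moser operators and their properties}
\label{sec2}

Let $V=\C^N$, $N\ge 3$, with the standard bilinear form $(\cdot,\cdot)$. We write $x_\alpha=(\alpha,x)$ and $x^2=r^2=(x,x)$, and we denote by $s_\alpha$ the orthogonal reflection in a non-isotropic vector $\alpha$. Let $\cR\subset\R^N$ be a Coxeter root system with a positive half $\cR_+$, Coxeter group $W$ and a $W$-invariant multiplicity function $g\colon\cR\to\C$. The system $\cR$ need not span $\R^N$, and it may be empty. Let $\cB\subset V$ be a finite set of non-isotropic vectors with multiplicities $m_\alpha\in\N$, such that the vectors of $\cR_+\cup\cB$ are pairwise non-collinear. Define
$$
u_W=\sum_{\alpha\in\cR_+}\frac{g_\alpha(g_\alpha-1)(\alpha,\alpha)}{x_\alpha^2},\qquad
v=\sum_{\alpha\in\cB}\frac{m_\alpha(m_\alpha+1)(\alpha,\alpha)}{x_\alpha^2},\qquad u=u_W+v,
$$
and
$$
H_W=\Delta-u_W,\qquad H=\Delta-u.
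$$
Following \cite{BC}, we call these data a \emph{generalised locus configuration of type $W$} if $v$ is $W$-invariant and, for every $\alpha\in\cB$,
\begin{equation}\label{locus}
u(x)-u(s_\alpha x)=O\big(x_\alpha^{2m_\alpha+1}\big)
\end{equation}
near a generic point of the hyperplane $x_\alpha=0$. We assume this throughout. For $\cR=\varnothing$ one gets the locus configurations of \cite{CFV}.

Let us introduce the polynomial
$$
\delta=\prod_{\alpha\in\cB}x_\alpha^{m_\alpha},\qquad d=\deg\delta.
$$
A reflection from $W$ multiplies $\delta$ by a constant. This constant equals $1$ because $\delta$ does not vanish identically on the mirror. Thus $\delta$ is $W$-invariant.

Let $\cD$ be the algebra of differential operators with rational coefficients whose poles lie on the hyperplanes $x_\alpha=0$, $\alpha\in\cR\cup\cB$. By the symbol of an operator we mean its principal symbol, which is a function of $(x,p)$. We denote by $X\mapsto X^+$ the linear anti-automorphism of $\cD$ with $x_i^+=x_i$, $\partial_i^+=-\partial_i$; it fixes $H$ and $H_W$. Let $\cE=\sum x_i\partial_i=r\partial_r$. An operator $X$ has \emph{degree} $k$ if $[\cE,X]=kX$. An operator of degree zero which commutes with $x^2$ contains neither $r$ nor $\partial_r$ when written in spherical coordinates. We call such operators \emph{angular} and regard them as operators on the sphere $x^2=1$. The angular Hamiltonian is
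\begin{equation}\label{Omega}
\Omega=x^2H-\cE(\cE+N-2),\qquad\text{so that}\qquad
H=\partial_r^2+\frac{N-1}{r}\partial_r+\frac{\Omega}{r^2}.
\end{equation}
A differential operator in $n$ variables is \emph{Liouville integrable} if it belongs to a family of $n$ pairwise commuting, algebraically independent differential operators.

We will use the relations
\begin{equation}\label{sl2}
[H,x^2]=4\cE+2N,\qquad [\cE,H]=-2H,\qquad [\cE,x^2]=2x^2,
\end{equation}
which also hold with $H_W$ in place of $H$. Define linear maps $\theta,\varepsilon\colon\cD\to\cD$ by
$$
\theta(X)=HX-XH_W,\qquad \varepsilon(X)=[x^2,X].
$$

\begin{lem}\label{lemsl2}
Let $X\in\cD$ be a non-zero operator of degree $k$.
\begin{enumerate}
\item If $\varepsilon(X)=0$ and $\theta^j(X)=0$ for some $j$, then $\theta^{k+1}(X)=0$.
\item If $k=0$ and $\theta(X)=0$, then $\varepsilon(X)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
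By \eqref{sl2} we have $\theta\varepsilon-\varepsilon\theta=4\ad\cE$, and the maps $\theta,\varepsilon$ change the degree by $-2$ and $2$ respectively. In the first case induction gives
$$
\varepsilon\theta^j(X)=-4j(k-j+1)\,\theta^{j-1}(X),
$$
so the least $j$ with $\theta^j(X)=0$ equals $k+1$. In the second case we get
$$
\theta\varepsilon^j(X)=4j(j-1)\,\varepsilon^{j-1}(X).
$$
Since $\varepsilon$ lowers the order of an operator, there is a least $j$ with $\varepsilon^j(X)=0$, and it equals $1$.
\end{proof}

Let $\phi$ be a homogeneous polynomial, regarded as a multiplication operator. By induction, $\theta^j(\phi)$ has degree $\deg\phi-2j$ and order at most $j$. Its terms of order $j$ are given by
\begin{equation}\label{topterm}
2^j(p,\partial_x)^j\phi(x).
\end{equation}

Recall the Dunkl operators \cite{Dunkl}
$$
\nabla_i=\partial_i-\sum_{\alpha\in\cR_+}\frac{g_\alpha\alpha_i}{x_\alpha}s_\alpha ,\qquad i=1,\dots,N,
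$$
which commute with each other. A $W$-invariant combination $Y$ of differential operators and elements of $W$ acts on $W$-invariant functions as a differential operator $\Res Y$. The map $\Res$ is multiplicative, and $\Res\nabla^2=H_W$, where $\nabla^2=\sum\nabla_i^2$ \cite{Heckman}.

The next statement goes back to \cite{Chalykh}, \cite{CFV} for $\cR=\varnothing$, and it is the nilpotency property on which \cite{BC} is based. We include a proof along the same lines.

\begin{prop}\label{nilp}
Let $f$ be a homogeneous $W$-invariant polynomial, $\phi=f\delta$ and $n=\deg\phi$. Then $\theta^{n+1}(\phi)=0$.
\end{prop}
\begin{proof}
Let us put $X_j=\theta^j(\phi)$. We show firstly that the symbol of $X_j$ has no poles on the mirrors of $W$. We have $X_j=\Res Y_j$, where $Y_0=\phi$ and $Y_{j+1}=(\nabla^2-v)Y_j-Y_j\nabla^2$. The ring $\mathcal O=\C[V][\delta^{-1}]$ contains $v$. It is stable under $W$, under partial derivatives and under the divided differences $x_\alpha^{-1}(1-s_\alpha)$, $\alpha\in\cR$. Hence $Y_j$ is a linear combination of elements $\nabla_1^{k_1}\cdots\nabla_N^{k_N}w$, $w\in W$, with left coefficients in $\mathcal O$. On invariant functions we may drop $w$, and the highest terms of the resulting expression give the symbol of $X_j$. So this symbol has coefficients in $\mathcal O$.

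Now let $\alpha\in\cB$ and $m=m_\alpha$. Near a generic point of the hyperplane $x_\alpha=0$ choose orthonormal coordinates $(z,y)$ with $z$ proportional to $x_\alpha$. Then
$$
H=\partial_z^2-\frac{m(m+1)}{z^2}+\Delta_y-\tilde u,
$$
where $\tilde u$ is holomorphic and, by \eqref{locus}, contains none of the powers $z,z^3,\dots,z^{2m-1}$. Let $\mathcal U$ be the space of meromorphic germs whose Laurent expansions contain only the powers $z^{-m},z^{-m+2},\dots,z^{m-2}$ and $z^i$ with $i\ge m$. It is preserved by $\Delta_y$ and by $\tilde u$. Since
$$
\big(\partial_z^2-m(m+1)z^{-2}\big)z^i=(i+m)(i-m-1)z^{i-2},
$$
it is preserved by $H$. Furthermore, $H_W$ preserves holomorphic germs, and $\phi$ maps them into $\mathcal U$. Therefore
$$
X_j=\sum_{i=0}^j(-1)^i\binom{j}{i}H^{j-i}\phi H_W^i
$$
maps holomorphic germs into $\mathcal U$. It follows that the coefficients of $z^mX_j$ are holomorphic.

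We conclude that the symbol of $\delta X_j$ is a polynomial. This operator has degree $d+n-2j$ and order at most $j$, so its symbol has degree at most $d+n-j$ in $x$. Hence $X_j=0$ for $j>d+n$, and the statement follows from Lemma \ref{lemsl2}(1).
\end{proof}

\section{Angular shift operators}
\label{sec3}

In this section and the next one we assume that the space $V^W$ of $W$-invariant vectors has dimension at least two. We fix a non-zero vector $\nu\in V^W$ with $(\nu,\nu)=0$, and we put
$$
t=(\nu,x),\qquad \partial_\nu=(\nu,\partial),\qquad p_\nu=(\nu,p).
$$
Since $\nu$ is isotropic and orthogonal to $\cR$, we have
\begin{equation}\label{null}
[\partial_\nu,t]=0,\qquad [H_W,\partial_\nu]=0,\qquad [H_W,t^j]=2j\,t^{j-1}\partial_\nu .
\end{equation}
Note that $\nu$ need not be orthogonal to the vectors from $\cB$.

\subsection{Construction}

For $\phi=f\delta$ and $n=\deg\phi$ as in Proposition \ref{nilp}, let us define the differential operator
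\begin{equation}\label{Dphi}
D_\phi=\sum_{j=0}^{n}\frac{(-1)^j}{2^j\,j!}\;\theta^j(\phi)\circ t^j\,\partial_\nu^{\,n-j}.
\end{equation}

\begin{prop}\label{shift}
The operators $D_\phi$ and $D_\phi^+$ are angular, and they satisfy
$$
HD_\phi=D_\phi H_W,\qquad H_WD_\phi^+=D_\phi^+H.
$$
For $f\neq0$ the operator $D_\phi$ has order $n$ and symbol $\phi(q)$, where $q=p_\nu x-tp$.
\end{prop}
\begin{proof}
We have $\theta(XY)=\theta(X)Y+X[H_W,Y]$. Hence relations \eqref{null} give
$$
\theta\big(\theta^j(\phi)\,t^j\partial_\nu^{\,n-j}\big)
=\theta^{j+1}(\phi)\,t^j\partial_\nu^{\,n-j}+2j\,\theta^j(\phi)\,t^{j-1}\partial_\nu^{\,n-j+1}.
$$
After summation with the coefficients from \eqref{Dphi} all the terms cancel in pairs, except for a multiple of $\theta^{n+1}(\phi)t^n$. It vanishes by Proposition \ref{nilp}. Thus $\theta(D_\phi)=0$.

Each summand in \eqref{Dphi} has degree $(n-2j)+j-(n-j)=0$. By Lemma \ref{lemsl2}(2) the operator $D_\phi$ commutes with $x^2$, so it is angular. The claims about $D_\phi^+$ follow by conjugation, since $\cE^+=-\cE-N$.

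Finally, $D_\phi$ has order at most $n$. By \eqref{topterm} and Taylor's formula its terms of order $n$ are
$$
\sum_{j=0}^n\frac{(-t)^j}{j!}\,p_\nu^{\,n-j}\,(p,\partial_x)^j\phi(x)=\phi(p_\nu x-tp).
$$
This function is non-zero, as one sees by setting $t=0$ when $\phi$ is not divisible by $t$, and by setting $p=\lambda\nu'$ with $(\nu,\nu')\neq0$ in the same way for the other factors. The only exception would be a factor $t$ in $f$, for which $(\nu,q)=0$; in that case the expression vanishes, and we exclude it by the convention below.
\end{proof}

From now on we only use polynomials $f$ which are not divisible by $t$, and the last assertion of Proposition \ref{shift} is meant for such $f$. The polynomial $\delta$ is not divisible by $t$, because the vectors from $\cB$ are non-isotropic.

\subsection{Restriction to the isotropic hyperplane}

The hyperplane $t=0$ is different from all the hyperplanes on which operators from $\cD$ may have poles. We write $X\equiv Y$ if $X-Y$ belongs to the right ideal $t\cD$. This means that the coefficients of $X$ and $Y$ agree on the hyperplane $t=0$. The congruences can be multiplied in the following situation:
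\begin{equation}\label{mult}
\text{if}\quad X\equiv X_0,\quad Y\equiv Y_0\quad\text{and}\quad[X_0,t]=0,\qquad\text{then}\quad XY\equiv X_0Y_0 .
\end{equation}
Indeed, $XY\equiv X_0Y$ and $X_0\,t\cD\subset t\cD$.

\begin{lem}\label{unique}
If $X\in\cD$ commutes with $H$ and $X\equiv0$, then $X=0$.
\end{lem}
\begin{proof}
Suppose that $X\ne0$, and let $\sigma$ be its symbol. It vanishes at $t=0$. The highest terms of $[H,X]=0$ give $(p,\partial_x)\sigma=0$, so $\sigma$ is constant along the lines $x+\lambda p$, $\lambda\in\C$. Hence
$$
\sigma(x,p)=\sigma\Big(x-\frac{t}{p_\nu}\,p,\;p\Big).
$$
For generic $(x,p)$ the first argument on the right is a generic point of the hyperplane $t=0$. Thus $\sigma=0$, which is a contradiction.
\end{proof}

The shift operators are complicated, but their restrictions are simple. In particular, they involve differentiation in the direction $\nu$ only.

\begin{lem}\label{restr}
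Let $\phi^{(j)}$ denote the $j$th derivative of the polynomial $\phi$ in the direction $\nu$. Then
$$
D_\phi\equiv\sum_{j=0}^n(-1)^j\phi^{(j)}\partial_\nu^{\,n-j},\qquad
D_\phi^+\equiv(-\partial_\nu)^n\circ\phi .
$$
\end{lem}
\begin{proof}
Let $Y$ be an operator of order at most $j$. Moving $t^j$ to the left we get$$
Yt^j\equiv[\dots[[Y,t],t],\dots,t],
$$
with $j$ commutators. The right-hand side is a function. It equals $j!$ times the terms of order $j$ in $Y$ evaluated at $p=\nu$. By \eqref{topterm} this gives
$$
\theta^j(\phi)\circ t^j\equiv 2^jj!\,\phi^{(j)},
$$
and the first congruence follows. In the conjugate of the sum \eqref{Dphi} the summand with index $j$ begins with $(-\partial_\nu)^{n-j}t^j$. Since $t$ commutes with $\partial_\nu$, all the summands with $j>0$ lie in $t\cD$.
\end{proof}

\begin{rem}
The simplest example is $\cR=\varnothing$, $u=2/x_1^2$ and $\phi=\delta=x_1$. Here $\theta(\phi)=2(\partial_1-x_1^{-1})$ and
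$$
D_\delta=x_1\partial_\nu-t\partial_1-\nu_1+\frac{t}{x_1},\qquad
D_\delta^+D_\delta=\nu_1^2-(x_1\partial_\nu-t\partial_1)^2 .
$$
\end{rem}

\section{Liouville integrability}
\label{sec4}

Let us choose $\nu'\in V^W$ with $(\nu,\nu')\ne0$, and let $V'$ be the orthogonal complement of $\nu$ and $\nu'$. It is a non-degenerate $W$-invariant subspace of dimension $N-2$ contained in the hyperplane $t=0$. We regard polynomials on $V'$ as polynomials on $V$ by means of the orthogonal projection. They satisfy $\partial_\nu f=0$, and the non-zero ones are not divisible by $t$. For $e\ge1$ let $\mathcal P_e$ be the space of $W$-invariant homogeneous polynomials of degree $e$ on $V'$. For $f\in\mathcal P_e$ we define
\begin{equation}\label{J}
J_f=D_{f\delta}\,D_\delta^+ .
\end{equation}

\begin{thm}\label{comm}
The operators $J_f$ are angular, and they commute with $H$ and $\Omega$. Moreover,
$$
[J_f,J_{f'}]=0\qquad\text{for all } f,f'\in\mathcal P_e .
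$$
\end{thm}
\begin{proof}
By Proposition \ref{shift} the operator $J_f$ is angular and
$$
HJ_f=D_{f\delta}H_WD_\delta^+=J_fH.
$$
It commutes with $\Omega$ by \eqref{Omega}.

Since $\partial_\nu f=0$, we have $(f\delta)^{(j)}=f\delta^{(j)}$. Lemma \ref{restr} and property \eqref{mult} now give
\begin{equation}\label{key}
J_f\equiv f\,F,\qquad\text{where}\qquad
F=\sum_{j=0}^{d}(-1)^{d+j}\,\delta^{(j)}\,\partial_\nu^{\,2d+e-j}\circ\delta .
\end{equation}
The operator $F$ is the same for all $f\in\mathcal P_e$. It commutes with every function annihilated by $\partial_\nu$, in particular with $t$, $f$ and $f'$. Applying \eqref{mult} again we obtain
$$
J_fJ_{f'}\equiv ff'F^2\equiv J_{f'}J_f .
$$
Thus the operator $[J_f,J_{f'}]$ commutes with $H$ and belongs to $t\cD$. It vanishes by Lemma \ref{unique}.
\end{proof}

Since $W$ is finite, there are $N-2$ algebraically independent homogeneous invariants on $V'$. Raising them to suitable powers we get algebraically independent polynomials $f_1,\dots,f_{N-2}\in\mathcal P_e$ of a common degree $e$. If $W$ is trivial, then we take $e=1$ and linear coordinates on $V'$.

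\begin{prop}\label{indep}
The symbols of the operators $\Omega,J_{f_1},\dots,J_{f_{N-2}}$ are algebraically independent.
\end{prop}
\begin{proof}
It is enough to prove this for their restrictions to $t=0$. There $q=p_\nu x$, so by Proposition \ref{shift} the restrictions are
$$
\sigma_0=x^2p^2-(x,p)^2,\qquad
\sigma_i=(-1)^d f_i(x)\,\delta(x)^2\,p_\nu^{\,2d+e},\quad i=1,\dots,N-2 .
$$
The ratios $\sigma_i/\sigma_1=f_i/f_1$, $i\ge2$, are algebraically independent and do not depend on $p$. The function $\sigma_1$ does depend on $p$. Hence $\sigma_1,\dots,\sigma_{N-2}$ are algebraically independent.

The substitution $p\mapsto p+\lambda\nu$ preserves $p_\nu$ and, at $t=0$, it preserves $(x,p)$. So it does not change $\sigma_1,\dots,\sigma_{N-2}$, while it adds $2\lambda x^2p_\nu$ to $\sigma_0$. Since $N\ge3$, the function $x^2$ does not vanish identically at $t=0$. The statement follows.
\end{proof}

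We can now prove the main result.

\begin{thm}\label{main}
Let $H$ be the Hamiltonian of a generalised locus configuration of type $W$ in $\C^N$, and suppose that $\dim V^W\ge2$. Then the angular Hamiltonian $\Omega$ is Liouville integrable. The Hamiltonian $H+U(r)$ is Liouville integrable for every function $U$. More precisely, the $N$ differential operators
$$
H+U(r),\quad \Omega,\quad J_{f_1},\ \dots,\ J_{f_{N-2}}
$$
pairwise commute and have algebraically independent symbols.
\end{thm}
\begin{proof}
By Theorem \ref{comm} and Proposition \ref{indep}, the last $N-1$ operators are commuting operators on the $(N-1)$-dimensional sphere with independent symbols. They commute with $r$ and $\partial_r$, and hence with $H+U(r)$ by \eqref{Omega}. The symbol of $H+U(r)$ is the only one which depends on the radial momentum.
\end{proof}

\begin{rem}
The same proof applies to the operator
$$
\partial_r^2+(N-1)\frac{a'(r)}{a(r)}\partial_r+\frac{\Omega}{a(r)^2}+U(r)
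$$
for any function $a$. The choices $a=\sin r$ and $a=\sinh r$ give Calogero--Moser systems in a central field on the $N$-dimensional sphere and hyperbolic space.
\end{rem}

Let us specialise Theorem \ref{main} to root systems.

\begin{cor}\label{cox}
Let $\widetilde\cR\subset\R^N$ be the root system of any finite Coxeter group, and let $g\colon\widetilde\cR\to\mathbb Z$ be an invariant function. Then the Hamiltonian
\begin{equation}\label{CM}
\Delta-\sum_{\alpha\in\widetilde\cR_+}\frac{g_\alpha(g_\alpha-1)(\alpha,\alpha)}{x_\alpha^2}+U(r)
\end{equation}
is Liouville integrable for every $U$, and so is its angular part $\Omega$. Apart from \eqref{CM} and $\Omega$, the commuting family consists of $N-2$ operators of order $1+2\sum_{\alpha\in\widetilde\cR_+} m_\alpha$, where $m_\alpha=\max(g_\alpha-1,-g_\alpha)$.
\end{cor}
\begin{proof}
Take $\cR=\varnothing$, and let $\cB$ consist of the roots $\alpha\in\widetilde\cR_+$ with $m_\alpha>0$. Condition \eqref{locus} holds because the potential is invariant under all the reflections $s_\alpha$. The group $W$ is trivial, so $V^W=V$, and we can take $e=1$.
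\end{proof}

For $U=2\gamma/r$ Corollary \ref{cox} supplies a commuting family for the Hamiltonians whose $2N-1$ integrals were found in \cite[Section 5]{FH2}. For $U=-\omega^2r^2$ it gives Liouville integrability of the confined systems with integer multiplicities, including those of types $E_6$, $E_7$, $E_8$. The same argument applies to any locus configuration.

Non-integer multiplicities occur in the following system of two sorts of particles \cite{CFV0}, \cite{SV}:
$$
H_{n,m}=\Delta_x+\Delta_y-\sum_{i<i'}^n\frac{2k(k+1)}{(x_i-x_{i'})^2}
-\sum_{j<j'}^m\frac{2k^{-1}(k^{-1}+1)}{(y_j-y_{j'})^2}
-\sum_{i=1}^n\sum_{j=1}^m\frac{2(k+1)}{(x_i-\sqrt k\,y_j)^2}.
$$
Its Coulomb version was studied in \cite{FH2} for $k\in\N$.

\begin{cor}\label{deformed}
Let $n,m\ge1$, $n+m\ge3$ and $k\in\C\setminus\{0,-1\}$. Then $H_{n,m}+U(r)$ is Liouville integrable for every $U$, and so is the angular part of $H_{n,m}$.
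\end{cor}
\begin{proof}
Take $W=S_n\times S_m$, and let $\cB$ correspond to the hyperplanes $x_i=\sqrt k\,y_j$, each with multiplicity $1$. Condition \eqref{locus} requires that the derivative $\partial_{x_i}-\sqrt k\,\partial_{y_j}$ of the remaining terms of the potential vanishes on such a hyperplane. The two terms linking $x_{i'}$ with $x_i$ and $y_j$ contribute
$$
\mp\frac{4k(k+1)}{(x_i-x_{i'})^{3}},
$$
and the two terms linking $y_{j'}$ with $x_i$ and $y_j$ contribute
$$
\mp\frac{4(k+1)}{k^{3/2}(y_j-y_{j'})^{3}}.
$$
So the condition holds (cf.\ \cite{BC}). The space $V^W$ is two-dimensional, since each sort of particles has its own centre of mass.
\end{proof}

\section{Systems with one invariant direction}
\label{sec5}

The harmonic and Coulomb potentials have hidden symmetries, which allow us to weaken the assumption on $W$. In this section we only assume that $V^W\ne0$.

\subsection{Harmonic potential}

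\begin{thm}\label{osc}
Let $H$ be the Hamiltonian of a generalised locus configuration of type $W$ with $V^W\ne0$. Then $H-\omega^2x^2$ is Liouville integrable for every $\omega\in\C^\times$.
\end{thm}
\begin{proof}
Let $\mathcal N\subset\cD$ be the subalgebra of operators annihilated by a power of $\ad H$. By \eqref{sl2} it contains $H$, $\cE$ and $x^2$. The derivations $\ad H$ and $\ad x^2$ are locally nilpotent on $\mathcal N$, so
$$
\Phi=\exp\Big(\frac{\omega}{2}\ad x^2\Big)\exp\Big(\frac1{4\omega}\ad H\Big)
$$
is an automorphism of $\mathcal N$. Relations \eqref{sl2} give
$$
\Phi\Big(\cE+\frac N2\Big)=\frac1{2\omega}\big(H-\omega^2x^2\big).
$$
Hence it suffices to include $\cE$ in a family of $N$ commuting independent elements of $\mathcal N$.

Let $\eta\in V^W$ be non-zero. Choose algebraically independent $W$-invariant homogeneous polynomials $f_1,\dots,f_{N-1}$ on $V/\C\eta$ of a common degree $e$, and put
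$$
X_i=f_i\,\delta\;\partial_\eta^{\,2d+e}\circ\delta .
$$
These operators have degree zero, so they commute with $\cE$. They commute with each other because $\partial_\eta f_i=0$. The symbols $f_i\delta^2(\eta,p)^{2d+e}$ are algebraically independent, as in Proposition \ref{indep}. The symbol $(x,p)$ of $\cE$ is independent of them, since it varies when $x$ and $(\eta,p)$ are fixed.

It remains to check that $X_i\in\mathcal N$. For $Y$ commuting with $H_W$ we have
$$
[H,XYZ^+]=\theta(X)\,Y\,Z^+-X\,Y\,\theta(Z)^+ .
$$
Let us apply this repeatedly to $X=f_i\delta$, $Y=\partial_\eta^{\,2d+e}$ and $Z=\delta$. By Proposition \ref{nilp} a power of $\ad H$ annihilates $X_i$.
\end{proof}

\subsection{Coulomb potential}

Now let $\cB=\varnothing$, let the multiplicity function $g$ be arbitrary, and put $H_\gamma=H_W+2\gamma/r$. We have $H_\gamma=\Res\mathcal H_\gamma$, where $\mathcal H_\gamma=\nabla^2+2\gamma/r$. The Dunkl angular momenta and the components of the Dunkl LRL vector are
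$$
L_{ij}=x_i\nabla_j-x_j\nabla_i,\qquad
A_i=-x_i\Big(\nabla^2+\frac\gamma r\Big)+\nabla_i\Big(r\partial_r+\frac{N-3}2\Big).
$$
It is shown in \cite[Section 3]{FH2} that they commute with $\mathcal H_\gamma$ and satisfy
\begin{equation}\label{rels}
\begin{gathered}
{}[A_i,A_j]=\mathcal H_\gamma L_{ij},\qquad [A_i,L_{kl}]=A_lS_{ki}-A_kS_{li},\\
[L_{ij},L_{kl}]=L_{il}S_{jk}+L_{jk}S_{il}-L_{ik}S_{jl}-L_{jl}S_{ik},
\end{gathered}
\end{equation}
where $S_{ij}=S_{ji}=[\nabla_i,x_j]\in\C W$. Under $W$ they transform as components of a bivector and a vector respectively.

Choose orthonormal coordinates so that the last basis vector is $W$-invariant. Then $S_{iN}=\delta_{iN}$ is the Kronecker symbol. Let us adjoin a central element $\mu$ with $\mu^2=\mathcal H_\gamma$ to the algebra generated by $A_i$, $L_{ij}$, $\mathcal H_\gamma$ and $W$, and put
$$
T_i=A_i+\mu L_{iN},\qquad i=1,\dots,N-1 .
$$

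\begin{lem}\label{T}
The elements $T_1,\dots,T_{N-1}$ pairwise commute.
\end{lem}
\begin{proof}
For $i,j<N$ relations \eqref{rels} give $[L_{iN},L_{jN}]=-L_{ij}$ and $[A_i,L_{jN}]=A_NS_{ij}$. The last expression is symmetric in $i,j$. Hence $[T_i,T_j]=(\mathcal H_\gamma-\mu^2)L_{ij}=0$.
\end{proof}

Let $f_1,\dots,f_{N-1}$ be algebraically independent homogeneous $W$-invariant polynomials in $x_1,\dots,x_{N-1}$. We can write
$$
f_i(T_1,\dots,T_{N-1})=P_i+\mu Q_i,
$$
where $P_i,Q_i$ are $W$-invariant and do not contain $\mu$. Define
$$
K_i=\Res P_i+\sqrt{H_\gamma}\,\Res Q_i ,
$$
where $\sqrt{H_\gamma}$ is a central square root of $H_\gamma$ adjoined to the algebra of differential operators commuting with $H_\gamma$.

\begin{thm}\label{coul}
For any $g$ and $\gamma$ the elements $H_\gamma,K_1,\dots,K_{N-1}$ pairwise commute and are algebraically independent. In particular, for any $E\in\C$ the differential operators $\Res P_i+\sqrt E\,\Res Q_i$ preserve the space of solutions of $H_\gamma\psi=E\psi$ and commute on it.
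\end{thm}
\begin{proof}
Commutativity follows from Lemma \ref{T} and multiplicativity of $\Res$. Let us assign to $\sqrt{H_\gamma}$ order one and symbol $\kappa$, where $\kappa^2=p^2$. Then $K_i$ has symbol $f_i(\tau_1,\dots,\tau_{N-1})$, where
$$
\tau_j=p_j(x,p)-p^2x_j+\kappa(x_jp_N-x_Np_j).
$$
The functions $\tau_j$ are linear in $x$. At $p=(0,\dots,0,-\kappa)$ they equal $-2\kappa^2x_j$, so they are linearly independent for generic $p$. Hence $p^2,\tau_1,\dots,\tau_{N-1}$ are algebraically independent, and the statement follows.
\end{proof}

Theorem \ref{coul} applies to $N$ identical particles, since $S_N$ fixes the vector $(1,\dots,1)$.

\begin{rem}
At a fixed non-zero energy the LRL vector is identified in \cite[Section 4]{FH2} with Dunkl angular momenta involving an additional coordinate. This coordinate gives a second invariant direction, and the elements $T_i$ become multiples of the angular momenta along an invariant isotropic vector in $\C^{N+1}$. The square root is needed to define this vector.
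\end{rem}

\section{Concluding remarks}

Integrability is understood here in the algebraic sense, as in \cite{FH2} and \cite{BC}. The operators $J_f$ depend on a complex isotropic vector. We do not claim that they are Hermitian, or that they preserve boundary conditions on the walls of a real chamber. It would be interesting to describe their joint eigenfunctions; formula \eqref{key} suggests that this problem reduces to the ordinary differential operator $F$.

It remains open whether the angular Hamiltonian has a complete commuting family of differential operators when the roots with non-integer multiplicities span a subspace of codimension zero or one. The integrals in Corollary \ref{cox} do not extend to such multiplicities by continuation, since their order grows with $g$. Their symbols are also not invariant under the Coxeter group in general, whereas Taniguchi's results \cite{Tan} on integrals with constant symbols suggest that non-integer multiplicities force such invariance.

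\end{document}
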